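\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathsf{Dist}}
\newcommand{\estimate}{\mathsf{Estimate}}
\newcommand{\disj}{\mathsf{Disj}}
\newcommand{\spl}{\mathsf{sp}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{frontmatter}
\title{Counting Joins and Simplices in Multi-Pass Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the space needed to estimate the size of a join whose
relations arrive in a stream that can be read several times. The result
covers every join query, of any arity, cyclic or not. For $\ell$
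relations of at most $m$ tuples and at least $T$ outputs, let $\spl$ be
the length of the largest set disjointness instance that two of the
relations can encode. We give a $p$-pass $(1+\eps)$ approximation in
$\tilde O(m^{\ell/p}(\spl+1))$ space, and show that $\Omega(\spl/p)$
space is necessary. The bounds agree up to polylogarithmic factors at
$O(\log m)$ passes. We compute $\spl$ for acyclic queries and for cliques
in hypergraphs. In particular, counting simplices in a $k$-uniform
hypergraph takes $\tilde\Theta(\min\{m/\sqrt T,\,m^{1+1/k}/T\})$ space,
and two passes achieve the first term. This closes the gap between
$m/T^{2/(k+1)}$ and $m/T^{1-1/k}$ left open by Chakrabarti and Haris,
ESA 2022.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Many questions put to a database combine several tables by a join. A
query planner has to predict the size of the join before deciding how to
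compute it, and an analyst often wants only the size. Counting a small
pattern in a network is the same task. A triangle is an output of a join
of three binary relations. In a $k$-uniform hypergraph, a \emph{simplex}
is a set of $k+1$ vertices spanning all $k+1$ possible edges, and it is
an output of a join of $k+1$ relations of arity $k$.

We consider relations that are too large to store, but can be scanned a
few times in an arbitrary order. Merely deciding whether two relations
share a value takes linear space. One therefore assumes a lower bound $T$
on the number of outputs, and asks how the space depends on $T$ and on
the relation size $m$. For triangles the answer is
$\tilde\Theta(\min\{m/\sqrt T,m^{3/2}/T\})$~\cite{CJ,MVV,BC}. For
relations of higher arity much less is known. Chakrabarti and
Haris~\cite{CH} studied simplices. When $T$ is small they obtained an
upper bound of $\tilde O(m/T^{2/(k+1)})$ and a lower bound of
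$\Omega(m/T^{1-1/k})$, and they left the gap for future work.

In this paper we give matching bounds for all join queries. There is a
natural way to make a join hard. Split the outputs into $N$ groups of at
least $T$, so that each of two chosen relations can switch any group off
independently of the other groups. Two players holding these relations
then face a set disjointness instance of length $N$. We call the largest
possible $N$ the \emph{split number}. Our main result is that no other
obstacle exists: a single algorithm estimates every join in space close
to its split number. For simplices, the correct dependence for small $T$
turns out to be $m/\sqrt T$ for every $k$.

Our starting point is the two-pass triangle algorithm of Cormode and
Jowhari~\cite{CJ}. They use a sample of vertices to recognize the
\emph{heavy} edges, which lie in many triangles. These edges would ruin
the variance of a simple sampler, so their triangles are counted
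separately. All heaviness thresholds are tried in parallel to save a
pass. We apply this idea to every prefix of an output and at every degree
of heaviness. It reduces counting to finding one output in each of a few
sampled databases. We then show that an output can be found in space
close to the split number, by repeatedly sampling the tuples that could
still produce one.

\para{Algorithms for Joins and Patterns in Streams.}
Alon et al.~\cite{AGMS} gave one-pass sketches for the join of two
relations, and Dobra et al.~\cite{DGGR} extended them to more relations.
Their error depends on the skew of the data as well as on $m$ and $T$.
Kallaugher, Kapralov and Price~\cite{KKP} studied one-pass sketches for
patterns in hypergraphs of bounded degree.

A join has at most $m^\rho$ outputs, where $\rho$ is the fractional edge
cover number of the query~\cite{AGM}. For graph patterns, sampling gives
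a constant-pass algorithm in $\tilde O(m^\rho/T)$ space~\cite{AKK}, and
three passes suffice~\cite{FP}. The same expression bounds the time to
sample from a general join stored in an index~\cite{DLT}. It is sublinear
only when $T>m^{\rho-1}$. Better bounds for small $T$ have been found one
pattern at a time: for triangles~\cite{CJ,MVV}, for simplices~\cite{CH},
and recently for four-cycles, by L\"uderssen, Neumann and
Peng~\cite{LNP}. The last of these samples vertices at several unequal
rates, as we do.

Several of our tools have precedents. Dell, Lapinskas and
Meeks~\cite{DLM} reduced approximate counting to detection.
Censor-Hillel, Even and Vassilevska Williams~\cite{CEV} made the
reduction output-sensitive, by sampling coordinates at rates whose
product is about $1/T$. Section~\ref{sec:heavy} proves a version in which
all samples are fixed in advance, so that it costs no passes. Its
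treatment of scales also follows Indyk and Woodruff~\cite{IW}. The
reweighting in Section~\ref{sec:find} is Clarkson's~\cite{Cla}, which has
been used in streams for linear programming~\cite{AKZ} and
matching~\cite{Ass}. Lemma~\ref{lem:closed} extends the observation that
a bipartite graph without a large induced matching has few distinct
neighborhoods of vertex sets (see~\cite{BV}). What is new is that these
tools lead to the same quantity as the lower bound, for every query.

\para{Lower bounds for pattern counting.}
The multi-pass lower bounds in~\cite{CJ,BC,CH} come from set
disjointness. Each uses a construction designed for one pattern, and is
strong for a particular range of $T$. For simplices, the bounds
of~\cite{CH} are $\Omega(m/T^{1-1/k})$ and, for large $T$,
$\Omega(m^{1+1/k}/T)$. The split number optimizes over all constructions
of the kind described above. This is necessary: Section~\ref{sec:codes}
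gives a query for which a construction from a linear code is polynomially
better than any built from Cartesian products.

\section{Preliminaries and Results}
\label{sec:prelims}

\begin{figure}[t]
\centering
\begin{tabular}{|c|l|}
\hline
$V$, $r$ & set of attributes, and its size\\
$\mathcal E$, $\ell$ & list of relations, and its length\\
$n$ & number of values an attribute can take\\
$\mm=(m_g)$, $m$ & bounds on the relation sizes, and the largest of them\\
$J$, $t$ & set of outputs of the join, and its size\\
$T$ & lower bound on $t$\\
$\eps$ & relative error\\
$p$ & number of passes\\
$\spl(\mm,T)$ & split number\\
\hline
\end{tabular}
\caption{Notation}
\label{fig:notation}
\end{figure}

A \emph{query} has attributes $V=\{1,\dots,r\}$ and a list $\mathcal E$
of $\ell\ge2$ nonempty subsets of $V$ whose union is $V$. A
\emph{database} has a relation $R_g\subseteq[n]^g$ for each
$g\in\mathcal E$. It has \emph{sizes} $\mm$ if $|R_g|\le m_g$ for all
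$g$. Writing $x_g$ for the restriction of $x$ to $g$, its set of
\emph{outputs} is
\[
J=\{x\in[n]^V : x_g\in R_g\text{ for all }g\in\mathcal E\},
\qquad t=|J|.
\]
The stream lists each tuple once, with the name of its relation. We
assume $2\le m\le n$, $1\le T\le n^r$ and $0<\eps\le1/4$. The query is
fixed, and $\tilde O$ hides factors polynomial in $\log n$ and $1/\eps$,
of degree depending on the query. Logarithms are to base two.

\para{Problems Studied.}
Algorithms are given $\mm$ and $T$, and must succeed with probability
$2/3$.

$\dist(T)$: decide whether $t=0$ or $t\ge T$.

$\estimate(T,\eps)$: output $s$ with $|s-t|\le\eps\max\{t,T\}$.

\noindent
A solution to the second problem solves the first, and is a $(1+\eps)$
approximation whenever $t\ge T$. Hardness will come from the following
problem.

\begin{problem}
In $\disj_N$, Alice and Bob each hold a subset of $[N]$ and must decide
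whether the subsets intersect.
\end{problem}

A database is \emph{$(N,T)$-split} if there are two distinct members
$e,f$ of $\mathcal E$, and labels in $[N]$ on the tuples of $R_e$ and
$R_f$, such that
\begin{itemize}
\item for each output $x$, the tuples $x_e$ and $x_f$ have the same
label, which we call the label of $x$; and
\item each label belongs to at least $T$ outputs.
\end{itemize}
The \emph{split number} $\spl(\mm,T)$ is the largest $N$ for which some
database of sizes $\mm$ is $(N,T)$-split, or $0$ if there is none. Here
$T$ may be any positive real. The split number is nondecreasing in $\mm$
and nonincreasing in $T$. It does not depend on $n$, since each attribute
uses at most $m$ values. When all $m_g$ equal $m$ we write $\spl(m,T)$.

\para{Our Results.}
Figure~\ref{fig:results} compares our bounds with earlier ones.
Theorems~\ref{thm:main} and~\ref{thm:lb} show that, with
$\lceil\log m\rceil$ passes, the space complexity of both problems is
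$\tilde\Theta(\spl(\mm,T)+1)$. With a constant number of passes they
determine it up to a factor $m^\delta$, for any constant $\delta>0$.
Section~\ref{sec:explicit} evaluates the split number for hypergraph
cliques and acyclic queries, and gives an entropy formula for its
exponent in general. For simplices, we improve the upper bound
of~\cite{CH} for every $k\ge4$ and the lower bound for every $k\ge3$, and
the resulting bounds are tight already for four passes.

Three limits should be noted. We do not optimize the dependence on
$\eps$, which is worse than the $\eps^{-2}$ of~\cite{CH}. We do not know
whether the factor $m^{\ell/p}$ is needed for some query. Finally, if
several relations are required to be copies of one table, the upper bound
still applies, but the lower bound need not. For cliques and simplices in
a single hypergraph, both apply.

\begin{figure}[t]
\centering
\small
\renewcommand{\arraystretch}{1.3}
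\begin{tabular}{|l|l|l|l|}
\hline
Pattern & Passes & Bound & Reference\\
\hline
Triangle & $O(1)$ & $\tilde\Theta(\min\{m/\sqrt T,m^{3/2}/T\})$ & \cite{CJ,MVV,BC}\\
Any graph & 3 & $\tilde O(m^\rho/T)$ & \cite{FP}\\
Simplex & 4 & $\tilde O(m^{1+1/k}/T)$ & \cite{CH}\\
Simplex & 2 & $\tilde O(m/T^{2/(k+1)})$ & \cite{CH}\\
Simplex & $O(1)$ & $\Omega(m/T^{1-1/k})$ for small $T$ & \cite{CH}\\
\hline
Any join & $p$ & $\tilde O(m^{\ell/p}\,\spl(\mm,T))$ & Theorem~\ref{thm:main}\\
Any join & $p$ & $\Omega(\spl(\mm,T)/p)$ & Theorem~\ref{thm:lb}\\
Simplex & 2 & $\tilde O(m/\sqrt T)$ & Theorem~\ref{thm:two}\\
Simplex & $O(1)$ & $\tilde\Theta(\min\{m/\sqrt T,m^{1+1/k}/T\})$ & Corollary~\ref{cor:simplex}\\
$r$-clique & $O(\log m)$ &
$\tilde\Theta\bigl(\min\{m,\,m^{\frac{r+k-1}{2k}}/\sqrt T,\,m^{\frac rk}/T\}\bigr)$ & Corollary~\ref{cor:simplex}\\
\hline
\end{tabular}
\caption{Earlier and new bounds, omitting additive polylogarithmic terms.
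Simplices and cliques are in $k$-uniform hypergraphs with $k\ge3$.}
\label{fig:results}
\end{figure}

\section{Upper bounds}
\label{sec:upper}

We first show how to find a single output (Section~\ref{sec:find}). We
then build an estimator for $t$ that needs only the outputs of a few
sampled databases (Section~\ref{sec:heavy}), and combine the two
(Section~\ref{sec:rel}). Sampling is done by hashing, and is analyzed
with a tail bound of Bellare and Rompel.

\begin{lemma}[\cite{BR}]
\label{lem:BR}
Let $c\ge4$ be even, and let $Z$ be a sum of $c$-wise independent random
variables in $[0,1]$, with mean $\mu$. For every $A>0$,
$\Pr[|Z-\mu|\ge A]\le 8\left((c\mu+c^2)/A^2\right)^{c/2}$.
\end{lemma}

We also need to know how the split number scales. Part (c) below is the
vertex duplication used for lower bounds in~\cite{CJ}. Here it will bound
the space of an algorithm.

\begin{lemma}
\label{lem:scale}
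For positive integers $u$ and $u_1,\dots,u_r$:
\begin{enumerate}
\item[(a)] $\spl(\mm,uT)\ge\lfloor\spl(\mm,T)/u\rfloor$;
\item[(b)] $\spl(u\mm,T)\le u^\ell\,\spl(\mm,T/u^\ell)$;
\item[(c)] $\spl(\mm,T)\le
\spl\bigl((m_g\prod_{v\in g}u_v)_g,\ T\prod_{v\in V}u_v\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), merge the labels in groups of $u$, adding any left over to the
last group.

For (b), take an $(N,T)$-split database of sizes $u\mm$ and cut each
$R_g$ into $u$ pieces of size at most $m_g$. There are $u^\ell$ ways to
choose one piece of each relation, and every output belongs to one
choice. So each label has at least $T/u^\ell$ outputs under some choice,
and one choice serves at least $N/u^\ell$ labels. Keep that choice, and
merge the other labels into one of these.

For (c), replace each value of attribute $v$ by $u_v$ copies, and each
tuple by all its copies, with the same label.
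\end{proof}

\subsection{Finding one output}
\label{sec:find}

Fix an integer $N\ge\max\{1,\spl(\mm,1)\}$. Call $g$ \emph{small} if
$m_g\le N$, and \emph{large} otherwise. We store the small relations in
the first pass, and regard them as fixed throughout this subsection.

A \emph{filling} $B$ assigns to each large $g$ a set
$B_g\subseteq[n]^g$, which need not lie in $R_g$. Together with the small
relations it forms a database. The filling is \emph{barren} if this
database has no output. For large $e$, a \emph{completion} of
$z\in[n]^e$ is an $x\in[n]^V$ with $x_e=z$, with $x_g\in R_g$ for all
small $g$, and with $x_g\in B_g$ for all large $g\ne e$. Let
$\Gamma_e(B)$ be the set of $z$ that have a completion. This set does not
depend on $B_e$, and $B$ is barren exactly when it is disjoint from
$B_e$. Call $B$ \emph{closed} if $B_e=[n]^e\setminus\Gamma_e(B)$ for
every large $e$.

Every barren filling has a \emph{closure}, obtained by taking the large
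$e$ in a fixed order and replacing $B_e$ by
$[n]^e\setminus\Gamma_e(B)$. Each step only adds tuples and keeps the
filling barren. The sets $\Gamma_e$ only grow, so the result is closed. A
closure may be huge, but we never write it down. Given the original
filling, membership is tested by a recursion of depth at most $\ell$ in
which each call loops over $[n]^V$. This takes polynomial time and
$O(\log n)$ extra bits.

The next lemma is where the split number enters. It says that there are
few closed fillings, however big the large relations are.

\begin{lemma}
\label{lem:closed}
For each large $e$, at most $(n^r+1)^{\ell N}$ different sets occur as
$B_e$ in a closed filling $B$.
\end{lemma}

\begin{proof}
Let $B$ be closed. Delete tuples from the sets $B_f$ with $f\ne e$, one
at a time, for as long as this leaves $\Gamma_e$ unchanged. Let $A$ be
the result. The sets $A_f$ with $f\ne e$ determine
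$B_e=[n]^e\setminus\Gamma_e(A)$. So it is enough to show that each has at
most $N$ tuples.

Suppose $A_f$ contains distinct tuples $y^1,\dots,y^{N+1}$. Since $y^i$
cannot be deleted, there is a $z^i\in\Gamma_e(A)$ all of whose
completions in $A$ have $f$-part $y^i$. In particular the $z^i$ are
distinct. Choose a completion $x^i$ of each $z^i$, and form the database
with relations
\[
R'_g=\{x^1_g,\dots,x^{N+1}_g\},\qquad g\in\mathcal E.
\]
It has sizes $\mm$. Indeed, if $g$ is small then $R'_g\subseteq R_g$, and
if $g$ is large then $|R'_g|\le N+1\le m_g$.

Give $z^i$ and $y^i$ the label $i$. Any output $x$ of the new database
has $x_e=z^i$ for some $i$. It is then a completion of $z^i$ in $A$, so
$x_f=y^i$. Also, $x^i$ is an output with label $i$. The database is
therefore $(N+1,1)$-split, contradicting $N\ge\spl(\mm,1)$.
\end{proof}

\begin{algorithm}[t]
Set $\lambda=2^{\ell+1}\lceil m^{\ell/p}\rceil$ and
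$M=\lceil\lambda(\ell N\ln(n^r+1)+\ln(2\ell p^2))\rceil$.
Store the small relations during pass 1. For $s=1,\dots,p$:

\smallskip
{\em Pass $s$.} The \emph{level} of a tuple $y$ of a large relation $R_g$
is the number of $s'<s$ with $y\notin B^{s'}_g$. From each nonempty level
of each large relation, draw $M$ independent uniform tuples by reservoir
sampling. Let $A^s$ be the filling formed by the tuples drawn.

\smallskip
{\em After pass $s$.} If $A^s$ is not barren, report one of its outputs
and stop. Otherwise keep $A^s$ in memory, and let $B^s$ denote its
closure.
\caption{Finding an output}
\label{alg:find}
\end{algorithm}

\begin{theorem}
\label{thm:find}
Let $1\le p\le\lceil\log n\rceil$. Algorithm~\ref{alg:find} uses $p$
passes and $\tilde O(m^{\ell/p}N)$ space. It reports only true outputs,
and if $t>0$ it reports one with probability at least $1/2$.
\end{theorem}

\begin{proof}
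The algorithm stores $O(p^2M)$ tuples, all from the database. This gives
the space bound and shows that any reported output is true. If no
relation is large, the first pass stores everything, so assume that some
relation is large.

Condition on the passes before pass $s$, and fix a level of a large
relation $R_g$. A fixed set that misses more than a $1/\lambda$ fraction
of this level contains all $M$ samples with probability at most
$e^{-M/\lambda}$. The set $B^s_g$ contains all the samples, and it is one
of the sets counted in Lemma~\ref{lem:closed}. Take a union bound over
those sets, and over relations, levels and passes. With probability at
least
\[
1-\ell p^2(n^r+1)^{\ell N}e^{-M/\lambda}\ \ge\ 1/2,
\]
every $B^s_g$ that is defined misses at most a $1/\lambda$ fraction of
each level in pass $s$. Assume this happens.

Suppose that $x$ is an output, and that nothing has been reported after
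$p$ passes. Give a tuple of level $j$ the weight $\lambda^j$. Each pass
multiplies the total weight of a large relation by at most
$1+(\lambda-1)/\lambda\le2$. So once $B^p$ is taken into account, every
tuple has weight at most $2^pm$. On the other hand, each $B^s$ is barren,
so for each $s$ some large $g$ has $x_g\notin B^s_g$. The weights of the
tuples $x_g$, over large $g$, thus have product at least $\lambda^p$.
This gives $\lambda^p\le(2^pm)^\ell$, contrary to the choice of
$\lambda$.
\end{proof}

\subsection{Estimating heavy prefixes}
\label{sec:heavy}

For $a\in[n]^i$, let $t(a)$ be the number of outputs whose first $i$
attributes are $a$. The empty prefix $\emptyset$ has $t(\emptyset)=t$.
Put $\Lambda=r\lceil\log n\rceil$, and for each \emph{scale}
$0\le h\le\Lambda$ define
\[
t_h(a)=\min\{t(a),2^h\}.
\]
We estimate $t_h(a)$ from the one-step extensions $ab$ of $a$. An
extension with about $2^j$ outputs should be sampled at rate about
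$2^{j-h}$, so heavier extensions need denser samples. Its heaviness is
itself estimated by sampling the later attributes.

A sharp heaviness threshold would be sensitive to errors in these
estimates. We use instead the functions $\phi_0(z)=z$ and
$\phi_j(z)=\max\{0,z-2^{j-1}\}$ for $j\ge1$. By telescoping,
\begin{equation}
\label{eq:tele}
\min\{z,2^h\}=\sum_{j=0}^h\phi_j(\min\{z,2^j\})\qquad\text{for }z\ge0.
\end{equation}

Set $\eta=\eps/8$. Let $c=O(\log n)$ be an even integer, at least $4$,
with $2^c\ge800\,r\,n^r(\Lambda+1)$. Let $L$ be the least power of two
that is at least $8c\cdot81^r/\eta^2$, and put $q_d=\min\{1,L2^{-d}\}$.
Algorithm~\ref{alg:heavy} defines the samples and the estimates.

\begin{algorithm}[t]
For each $v\in V$ and $0\le d\le\Lambda$, independently choose a set
$S_{v,d}\subseteq[n]$ that contains each value with probability $q_d$,
using a $c$-wise independent hash function.

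\smallskip
For $x\in[n]^r$, let $\hat t_h(x)$ be $1$ if $x\in J$ and $0$ otherwise.
For $a\in[n]^i$ with $i<r$, let
\[
\hat t_h(a)=\min\Bigl\{2^h,\ \sum_{j=0}^h\ \sum_{b\in S_{i+1,h-j}}
\frac{\phi_j(\hat t_j(ab))}{q_{h-j}}\Bigr\}.
\]
\caption{The prefix estimates}
\label{alg:heavy}
\end{algorithm}

\begin{lemma}
\label{lem:heavy}
With probability at least $0.99$, for all $0\le i\le r$, all $a\in[n]^i$
and all scales $h$, we have $|\hat t_h(a)-t_h(a)|\le\eta\,9^{-i}\,2^h$.
\end{lemma}

\begin{proof}
We use downward induction on $i$. For $i=r$ the estimates are exact. Fix
the samples for the attributes after $i+1$, and suppose the claim holds
for prefixes of length $i+1$. Their estimates are then fixed, and do not
depend on the sets $S_{i+1,d}$. Put $\gamma=\eta\,9^{-(i+1)}$, fix $a$
and $h$, and let
\[
U=\sum_{b\in[n]}\sum_{j=0}^h\phi_j(\hat t_j(ab)),\qquad
U^*=\sum_{b\in[n]}\sum_{j=0}^h\phi_j(t_j(ab)).
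\]
By \eqref{eq:tele}, $U^*=\sum_bt_h(ab)$, and hence
$\min\{U^*,2^h\}=t_h(a)$.

We first compare $U$ with $U^*$. The terms for a pair $(b,j)$ differ by
at most $\gamma2^j$. Moreover, both vanish if $2^j\ge4t(ab)$. For $j\ge1$
this is because $\hat t_j(ab)\le2^j/4+\gamma2^j\le2^{j-1}$. For $j=0$ it
is because a prefix without outputs always has estimate zero. The total
error due to $b$ is therefore at most
$2\gamma\min\{2^h,4t(ab)\}\le8\gamma\,t_h(ab)$. Summing over $b$ gives
\begin{equation}
\label{eq:bias}
|U-U^*|\le8\gamma U^*.
\end{equation}

Now let $Z$ be the double sum in the definition of $\hat t_h(a)$. Its
mean is $U$. The terms with $q_{h-j}=1$ are constant. The others are
$c$-wise independent and lie in $[0,2^h/L]$, because
$\phi_j(\hat t_j(ab))\le2^j$. Scale them by $L/2^h$ and apply
Lemma~\ref{lem:BR}. Since $L\ge8c/\gamma^2$, we get
\begin{equation}
\label{eq:dev}
|Z-U|\le\gamma\max\{U,2^h\}
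\end{equation}
except with probability $8(2c/(\gamma^2L))^{c/2}\le8\cdot2^{-c}$.

By \eqref{eq:dev}, $\min\{Z,2^h\}$ is within $\gamma2^h$ of
$\min\{U,2^h\}$. By \eqref{eq:bias}, the latter is within $8\gamma2^h$ of
$t_h(a)$. The error is thus at most $9\gamma2^h$, as required. A union
bound over the at most $r\,n^r(\Lambda+1)$ pairs $(a,h)$ finishes the
proof.
\end{proof}

For $\dd=(d_1,\dots,d_r)\in\{0,\dots,\Lambda\}^r$, write
$|\dd|=\sum_vd_v$. Let $D_\dd$ be the database that keeps a tuple when
each of its attributes $v$ takes a value in $S_{v,d_v}$. Let $J_\dd$ be
its set of outputs. A tuple on the attributes $g\subseteq V$ is kept with
probability $q(g)=\prod_{v\in g}q_{d_v}$.

\begin{lemma}
\label{lem:local}
The estimate $\hat t_h(\emptyset)$ can be computed, in $\tilde O(1)$
extra space, from the hash functions and the sets $J_\dd$ with $|\dd|=h$.
\end{lemma}

\begin{proof}
A branch of the recursion visits scales $h=h_0\ge h_1\ge\dots\ge h_r$. It
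ends at an $x$ with $x_v\in S_{v,d_v}$ for all $v$, where
$d_v=h_{v-1}-h_v$. Since $\phi_j(0)=\phi_j(1)=0$ for $j\ge1$, the leaf
matters only if $h_r=0$, that is, if $|\dd|=h$. In that case we need only
test whether $x\in J_\dd$. The recursion has depth $r$, and all its
values are integers of $O(\log n)$ bits.
\end{proof}

\subsection{Approximating the join size}
\label{sec:rel}

Algorithm~\ref{alg:rel} lists the sets $J_\dd$ for all scales in
parallel. It takes an integer $N\ge\spl(\mm,T)$ as input, which acts as
its memory budget. Let $C$ be the least power of two that is at least
$100(\ell+1)(\Lambda+1)^r$, and set
\[
K=CL^r,\qquad N'=C^{2\ell}L^r(N+1),\qquad
F=\lceil4(2K)^r\ln(100K(\Lambda+1)^r)\rceil .
\]

\begin{algorithm}[t]
Choose the sets $S_{v,d}$ of Algorithm~\ref{alg:heavy}, and let
$h_{\min}=\lceil\log T\rceil$.

\smallskip
{\em Listing.} For every $\dd$ with $h_{\min}\le|\dd|\le\Lambda$, do the
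following $F$ times, independently and in parallel.
\begin{itemize}
\item Thin $D_\dd$ by keeping each value of each attribute with
probability $1/(2K)$. Use an independent, pairwise independent hash
function for each attribute.
\item Run Algorithm~\ref{alg:find} on the result, with parameter $N'$ and
sizes $m'_g=\min\{m_g,\lfloor Cm_gq(g)\rfloor\}$. Abandon the run if a
small relation exceeds its size.
\end{itemize}

{\em Estimation.} Using the reported outputs in place of $J_\dd$, compute
$\hat t_h(\emptyset)$ for $h_{\min}\le h\le\Lambda$. Select the largest
$h$ with $\hat t_h(\emptyset)\ge2^h/4$, or $h_{\min}$ if there is none.
Output $\hat t_h(\emptyset)$.
\caption{Estimating the join size}
\label{alg:rel}
\end{algorithm}

\begin{theorem}
\label{thm:main}
Fix any query, and let $1\le p\le\lceil\log n\rceil$. Given
$N=\spl(\mm,T)$, Algorithm~\ref{alg:rel} solves $\estimate(T,\eps)$ in
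$p$ passes and $\tilde O(m^{\ell/p}(\spl(\mm,T)+1))$ space. Given a
larger $N$, it does so in $\tilde O(m^{\ell/p}(N+1))$ space. Its running
time is polynomial in $n$, $N$ and $1/\eps$.
\end{theorem}

\begin{proof}
There are $\tilde O(1)$ runs of Algorithm~\ref{alg:find}, each with
$N'=\tilde O(N+1)$. This gives the bounds on passes, space and time.

We first check that $N'$ is large enough for Theorem~\ref{thm:find}. Each
$1/q_{d_v}$ is an integer, and $1/q(V)\ge2^{|\dd|}/L^r\ge T/L^r$. Parts
(c), (b) and (a) of Lemma~\ref{lem:scale}, in this order, give
\[
\spl(\mm',1)\le\spl\Bigl(C\mm,\frac T{L^r}\Bigr)
\le C^\ell\,\spl\Bigl(\mm,\frac T{L^rC^\ell}\Bigr)
\le C^{2\ell}L^r(\spl(\mm,T)+1)\le N'.
\]

Call a scale $h\ge h_{\min}$ \emph{high} if $2^h\ge t$. If $|\dd|$ is
high, the expected size of $J_\dd$ is $t\,q(V)\le L^r$. By Markov's
inequality and the choice of $C$, the following holds with probability at
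least $0.99$:
\begin{equation}
\label{eq:markov}
\text{each }D_\dd\text{ has sizes }\mm',\quad\text{and }
|J_\dd|\le K\text{ whenever }|\dd|\text{ is high.}
\end{equation}

Assume \eqref{eq:markov}, let $|\dd|$ be high, and fix $x\in J_\dd$. In
one run, $x$ survives the thinning with probability $(2K)^{-r}$. Given
this, any other output survives with probability at most $1/(2K)$. So $x$
is the only survivor with probability at least $(2K)^{-r}/2$, and it is
reported with probability at least $(2K)^{-r}/4$. By the choice of $F$,
with probability at least $0.99$ all sets $J_\dd$ at high scales are
listed in full.

By Lemmas~\ref{lem:heavy} and~\ref{lem:local}, with overall probability
at least $0.97$ the computed estimates satisfy
$|\hat t_h(\emptyset)-t|\le\eta2^h$ at every high scale. Let $h^*$ be the
lowest high scale, which exists because $\Lambda$ is high. If
$h^*>h_{\min}$, then $t>2^{h^*-1}$, and so
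$\hat t_{h^*}(\emptyset)\ge2^{h^*}/4$. Thus the selected scale $h$ is
always at least $h^*$, and is high. Either $h=h_{\min}$ and $2^h<2T$, or
$t\ge(1/4-\eta)2^h\ge2^h/8$. In both cases the error is at most
$8\eta\max\{t,T\}=\eps\max\{t,T\}$.
\end{proof}

\subsection{Two passes for simplices}
\label{sec:two}

For $r>k\ge2$, let $Q_{r,k}$ be the query with one relation for each
$k$-subset of $V$. It counts \emph{$r$-cliques} in a $k$-uniform
hypergraph, that is, sets of $r$ vertices all of whose $k$-subsets are
edges. To see this, write each edge in increasing order and insert it
into every relation. Any two attributes share a relation, so the outputs
are exactly the cliques, written in increasing order. Simplices are the
case $r=k+1$. For them, the listing step has a direct implementation.

\begin{theorem}
\label{thm:two}
For $Q_{k+1,k}$, and hence for simplices in a $k$-uniform hypergraph with
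$m$ edges, $\estimate(T,\eps)$ can be solved in two passes and
$\tilde O(m/\sqrt T+1)$ space.
\end{theorem}

\begin{proof}
Fix $\dd$ with $|\dd|\ge h_{\min}$, and let $v$ maximize $d_v$. Every
other attribute $w$ has $d_w\le|\dd|/2$, so
\[
q(V\setminus\{w\})\le L^k2^{-(|\dd|-d_w)}\le L^k/\sqrt T .
\]
Under \eqref{eq:markov}, each relation of $D_\dd$ other than the one on
$V\setminus\{v\}$ therefore has at most $CL^km/\sqrt T$ tuples. In the
first pass we store these $k$ relations, abandoning $\dd$ if one is
larger. In the second pass we join each arriving tuple of the remaining
relation of $D_\dd$ with the stored ones, and keep the first $K$ outputs.
This lists $J_\dd$ in full at every high scale. The estimation step and
its analysis are unchanged.
\end{proof}

\subsection{Streams with deletions}

Theorem~\ref{thm:main} also holds when tuples are inserted and deleted,
with $\mm$ bounding the final database. Algorithm~\ref{alg:rel} does only
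two things with the stream. It samples uniformly from a set of tuples,
and it stores a set of at most $N'$ tuples. In each case the set is
defined by a test that is fixed before the pass begins. An
$\ell_0$-sampler~\cite{JST} draws a uniform element of such a set under
deletions, in polylogarithmic space and with inverse polynomial error.
With high probability, $\tilde O(N')$ of them recover a whole set of size
at most $N'$. These substitutions cost a polylogarithmic factor in space
and no extra passes.

\section{Lower bounds}
\label{sec:lower}

The lower bound follows the pattern of the reductions in~\cite{CJ,BC,CH}.
It rests on the hardness of disjointness.

\begin{lemma}[\cite{KS,Raz}]
\label{lem:disj}
Every randomized protocol that solves $\disj_N$ with probability $2/3$
communicates $\Omega(N)$ bits, whatever the number of rounds.
\end{lemma}

\begin{theorem}
\label{thm:lb}
For every query, every $p$-pass algorithm for $\dist(T)$ on databases of
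sizes $\mm$ uses $\Omega(\spl(\mm,T)/p)$ bits of space.
\end{theorem}

\begin{proof}
Let $N=\spl(\mm,T)$, and fix an $(N,T)$-split database with labelled
relations $R_e$ and $R_f$, known to both players. Alice streams the
tuples of $R_e$ whose labels are in her set, and all of each relation
other than $R_e$ and $R_f$. Bob streams the tuples of $R_f$ whose labels
are in his set. An output survives exactly when its label is in both
sets. So $t=0$ if the sets are disjoint, and $t\ge T$ otherwise. The
players simulate the algorithm by exchanging its memory $2p-1$ times, and
Lemma~\ref{lem:disj} gives the bound.
\end{proof}

The same bound holds for estimators that are accurate only when $t\ge T$.
Let both players always include the label with the fewest outputs, say
$t_0\ge T$, and use the other $N-1$ labels as before. Then $t=t_0$ or
$t\ge2t_0$, and an estimate with $\eps\le1/4$ tells these cases apart.

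\section{Explicit bounds}
\label{sec:explicit}

We now evaluate the split number. Until Section~\ref{sec:codes}, all
sizes equal $m$. Our upper bounds on it use the following random output.
Given an $(N,T)$-split database, choose a label $I$ uniformly, and then
choose $X$ uniformly among the outputs with that label. The label $I$ is
a function of $X_e$, and also a function of $X_f$. Writing $H$ for
entropy, we have
\begin{equation}
\label{eq:ent}
H(I)=\log N,\qquad H(X\mid I)\ge\log T,\qquad H(X_g)\le\log m
\quad(g\in\mathcal E).
\end{equation}
In particular, $H(X)\ge\log N+\log T$.

\subsection{Cliques and simplices}

\begin{theorem}
\label{thm:clique}
For the query $Q_{r,k}$,
\[
\spl(m,T)+1=\Theta\Bigl(1+\min\Bigl\{m,\
\frac{m^{(r+k-1)/(2k)}}{\sqrt T},\ \frac{m^{r/k}}T\Bigr\}\Bigr).
\]
\end{theorem}

\begin{proof}
Consider an $(N,T)$-split database. Clearly $N\le m$. Shearer's
inequality~\cite{CGFS} bounds $H(X_U)$, for $|U|\ge k$, by $|U|/k$ times
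the average entropy of the $k$-subsets of $U$. So
$H(X_U)\le(|U|/k)\log m$, and taking $U=V$ gives $NT\le m^{r/k}$. For the
middle term, choose $v\in f\setminus e$. Since $I$ is a function of each
of $X_e$ and $X_f$,
\[
H(X_v\mid X_e)\le H(X_f\mid I)=H(X_f)-H(I)\le\log m-\log N .
\]
As $e\subseteq V\setminus\{v\}$, it follows that
\[
\log N+\log T\le H(X_{V\setminus\{v\}})+H(X_v\mid X_e)
\le\frac{r-1}k\log m+\log m-\log N .
\]
Hence $N^2T\le m^{(r+k-1)/k}$.

For the construction, let $a=\lfloor m^{1/k}\rfloor$. Choose an integer
$1\le w\le a$, and put $u=\lfloor a/w\rfloor$. Attributes $k$ and $k+1$
take values in $[u]\times[w]$, and the others take values in $[a]$. Each
relation contains all possible tuples, except that when it includes both
$k$ and $k+1$, their first components must agree. Every relation has at
most $a^k\le m$ tuples, since $uw\le a$ and $uw^2\le a^2$.

Take $e=\{1,\dots,k-1,k\}$ and $f=\{1,\dots,k-1,k+1\}$. Label a tuple by
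its first $k-1$ values and the first component of its last value. This
makes the database $(a^{k-1}u,\ w^2a^{r-k-1})$-split.

If $T\le a^{r-k+1}$, choose $w=\lceil\sqrt{T/a^{r-k-1}}\,\rceil$. Then
\[
\spl(m,T)\ge\frac{a^k}{2w}\ge
\frac14\min\Bigl\{a^k,\sqrt{a^{r+k-1}/T}\Bigr\}.
\]
Otherwise choose $w=a$, and merge labels in groups of
$\lceil T/a^{r-k+1}\rceil$. This gives
$\spl(m,T)\ge\lfloor a^r/(2T)\rfloor$.
\end{proof}

\begin{corollary}
\label{cor:simplex}
Let $r>k\ge3$, and consider $k$-uniform hypergraphs with $m$ edges. With
$\lceil\log m\rceil$ passes, the space complexity of estimating the
number of $r$-cliques is the expression in Theorem~\ref{thm:clique}, up
to the factors hidden in $\tilde O$. For simplices it is
\[
\tilde\Theta\bigl(1+\min\{m/\sqrt T,\ m^{1+1/k}/T\}\bigr)
\]
for every number of passes from four to $\lceil\log m\rceil$.
\end{corollary}

\begin{proof}
The upper bound for cliques follows from Theorems~\ref{thm:main}
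and~\ref{thm:clique}. For simplices, use the better of
Theorem~\ref{thm:two} and the algorithm of~\cite{CH}, which gives a
$(1+\eps)$ approximation in four passes and $\tilde O(m^{1+1/k}/T)$ space
when $t\ge T$.

For the lower bound, take a database for $Q_{r,k}$ with all sizes
$\lfloor m/\ell\rfloor$. Make a vertex for each pair of an attribute and
a value, and an edge for each tuple. No edge has two vertices with the
same attribute, so the $r$-cliques are exactly the outputs. Now apply
Theorems~\ref{thm:lb} and~\ref{thm:clique}.
\end{proof}

\subsection{Acyclic queries}

A query is \emph{acyclic} if its relations can be arranged in a tree in
which those containing any given attribute are connected. For these
queries the exponent is the largest of a few linear programs. Write
$y(S)=\sum_{v\in S}y_v$, and let $P$ be the set of nonnegative
$y\in\mathbb R^V$ with $y(g)\le1$ for all $g\in\mathcal E$.

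\begin{theorem}
\label{thm:acyclic}
For an acyclic query and $\tau\ge0$, we have
$\spl(m,m^\tau)+1=\Theta(1+m^\sigma)$, where
\[
\sigma=\max_{e\ne f}\ \max_{y\in P}\ \min\{y(e\cap f),\ y(V)-\tau\}.
\]
\end{theorem}

\begin{proof}
Given $y$, $e$ and $f$, let attribute $v$ take $\lfloor m^{y_v}\rfloor$
values, and let each relation contain all possible tuples. Label tuples
by their values on $e\cap f$. There are $\Omega(m^{y(e\cap f)})$ labels,
which share $\Omega(m^{y(V)})$ outputs equally. Merging labels if
necessary gives the lower bound.

Conversely, take an $(N,m^\tau)$-split database. Let $e'$ be the neighbor
of $e$ on the tree path to $f$, and let $S=e\cap e'$. The two sides of
the tree edge $ee'$ share only the attributes in $S$. So two outputs that
agree on $S$ can be spliced into a third, with the $e$-part of the first
and the $f$-part of the second. They must then have the same label, which
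shows that $I$ is a function of $X_S$.

Order the attributes with $S$ first, and let $y_v$ be the entropy of
$X_v$ given all earlier attributes, divided by $\log m$. By the chain
rule and \eqref{eq:ent}, we have $y\in P$, $y(S)\ge\log_mN$ and
$y(V)\ge\log_mN+\tau$. The pair $e,e'$ therefore gives
$\sigma\ge\log_mN$.
\end{proof}

\subsection{General queries}

Call a finitely supported random tuple $X=(X_v)_{v\in V}$, together with
a random variable $I$, \emph{admissible} if two conditions hold. First,
the support of $X$ equals the join of the supports of the $X_g$. Second,
for some distinct $e,f\in\mathcal E$, the variable $I$ is a function of
$X_e$ and also a function of $X_f$. Thus $I$ is common information in the
sense of G\'acs and K\"orner~\cite{GK}. Let $\sigma(\tau)$ be the
supremum of $H(I)/\mu$ over admissible pairs and $\mu>0$ such that
\[
H(X_g)\le\mu\quad(g\in\mathcal E),\qquad H(X\mid I)\ge\tau\mu .
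\]
If there are none, let $\sigma(\tau)=0$.

\begin{theorem}
\label{thm:entropy}
For every query and every fixed $\tau\ge0$, we have
$\spl(m,m^\tau)+1=m^{\sigma(\tau)+o(1)}$.
\end{theorem}

\begin{proof}
The pair in \eqref{eq:ent} is admissible, because its support is the
whole join. Taking $\mu=\log m$ gives
$\spl(m,m^\tau)\le m^{\sigma(\tau)}$.

Conversely, fix $X$, $I$ and $\mu$ as in the definition, and a small
$\gamma>0$. Let $u=\lfloor\log m/(\mu+\gamma)\rfloor$, and let
$(X^u,I^u)$ consist of $u$ independent copies of $(X,I)$. Let $R_g$ be
the set of values of $X^u_g$ that have probability at least
$2^{-u(\mu+\gamma)}$, so that $|R_g|\le m$. Label the tuples of $R_e$ and
$R_f$ by the value of $I^u$ that they determine. By admissibility, each
of the $u$ coordinates of an output lies in the support of $X$. So the
two labels of any output agree.

Call a value of $X^u$ \emph{typical} if it is an output, its label has
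probability at most $2^{-u(H(I)-\gamma)}$, and its probability given its
label is at most $2^{-u(\tau\mu-\gamma)}$. By the law of large numbers,
$X^u$ is typical with probability at least $3/4$ when $m$ is large. Hence
labels of total probability at least $1/2$ make $X^u$ typical with
conditional probability at least $1/2$. There are at least
$2^{u(H(I)-\gamma)-1}$ such labels, and each has at least
$2^{u(\tau\mu-\gamma)-1}$ outputs. Merge all other labels into one of
them.

We now have $m^{H(I)/\mu-O(\gamma)}$ labels with $m^{\tau-O(\gamma)}$
outputs each. Lemma~\ref{lem:scale}(a) gives
$\spl(m,m^\tau)+1\ge m^{H(I)/\mu-O(\gamma)}$. Let $\gamma$ tend to zero.
\end{proof}

We do not know whether $\sigma(\tau)$ is computable for every query.

\subsection{Products do not suffice}
\label{sec:codes}

The constructions in Theorems~\ref{thm:clique} and~\ref{thm:acyclic} are
\emph{product databases}. In such a database, a vector $Z$ ranges over a
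Cartesian product, each attribute consists of some of the coordinates of
$Z$, and each relation holds all the resulting tuples. Product databases
attain the largest join size up to a constant factor~\cite{AGM}. They do
not always attain the split number.

Take as attributes the six edges of the complete graph on $\{1,2,3,4\}$,
and let $q=2^u$. For each vertex there is a relation of size $q^2$ on its
three edges. There are two more relations, of size $q^3$, on the paths
$e=\{12,23,34\}$ and $f=\{13,14,24\}$.

\begin{theorem}
For this query and these sizes, $\spl(\mm,1)=q^3$. No product database of
these sizes is $(N,1)$-split with $N>q^{8/3}$.
\end{theorem}

\begin{proof}
Use values in $\mathbb F_2^u$. Let each vertex relation hold the triples
that sum to zero, and let $R_e$ and $R_f$ hold all triples. The outputs
are the solutions of
\[
x_{13}=x_{23}+x_{34},\qquad x_{24}=x_{12}+x_{23},\qquad
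x_{14}=x_{12}+x_{23}+x_{34}.
\]
These equations define a bijection between $R_e$ and $R_f$, so each of
the $q^3$ outputs can have its own label. More labels are impossible, as
no relation has more than $q^3$ tuples.

Now take an $(N,1)$-split product database. If a vertex relation is
labelled, then $N\le q^2$. Otherwise $R_e$ and $R_f$ are labelled, and
every label is that of an output given by some $Z$. This label depends
only on the coordinates of $Z$ seen by $e$, and also only on those seen
by $f$. So it depends only on those seen by both. Such a coordinate
occurs in two distinct edges, and hence in at least three of the four
vertex relations. The size of a relation is the product of the range
sizes of the coordinates it sees. Therefore $N^3\le(q^2)^4$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AGMS} N. Alon, P. B. Gibbons, Y. Matias and M. Szegedy.
Tracking join and self-join sizes in limited storage.
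\emph{J. Comput. Syst. Sci.} 64(3), 2002.

\bibitem{Ass} S. Assadi. A simple $(1-\eps)$-approximation semi-streaming
algorithm for maximum (weighted) matching. \emph{TheoretiCS}, 2025.
arXiv:2307.02968.

\bibitem{AKK} S. Assadi, M. Kapralov and S. Khanna. A simple
sublinear-time algorithm for counting arbitrary subgraphs via edge
sampling. \emph{ITCS}, 2019.

\bibitem{AKZ} S. Assadi, N. Karpov and Q. Zhang. Distributed and
streaming linear programming in low dimensions. \emph{PODS}, 2019.

\bibitem{AGM} A. Atserias, M. Grohe and D. Marx. Size bounds and query
plans for relational joins. \emph{SIAM J. Comput.} 42(4), 2013.

\bibitem{BR} M. Bellare and J. Rompel. Randomness-efficient oblivious
sampling. \emph{FOCS}, 1994.

\bibitem{BV} R. Belmonte and M. Vatshelle. Graph classes with structured
neighborhoods and algorithmic applications.
\emph{Theor. Comput. Sci.} 511, 2013.

\bibitem{BC} S. K. Bera and A. Chakrabarti. Towards tighter space bounds
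for counting triangles and other substructures in graph streams.
\emph{STACS}, 2017.

\bibitem{CEV} K. Censor-Hillel, T. Even and V. Vassilevska Williams.
Output-sensitive approximate counting via a measure-bounded hyperedge
oracle, or: How asymmetry helps estimate $k$-clique counts faster.
arXiv:2503.21655, 2025.

\bibitem{CH} A. Chakrabarti and T. Haris. Counting simplices in
hypergraph streams. \emph{ESA}, 2022. arXiv:2112.11016.

\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer.
Some intersection theorems for ordered sets and graphs.
\emph{J. Combin. Theory Ser. A} 43(1), 1986.

\bibitem{Cla} K. L. Clarkson. Las Vegas algorithms for linear and integer
programming when the dimension is small. \emph{J. ACM} 42(2), 1995.

\bibitem{CJ} G. Cormode and H. Jowhari. A second look at counting
triangles in graph streams (revised). arXiv:1401.2175.

\bibitem{DLM} H. Dell, J. Lapinskas and K. Meeks. Approximately counting
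and sampling small witnesses using a colorful decision oracle.
\emph{SIAM J. Comput.} 51(4), 2022.

\bibitem{DLT} S. Deng, S. Lu and Y. Tao. On join sampling and the
hardness of combinatorial output-sensitive join algorithms.
\emph{PODS}, 2023.

\bibitem{DGGR} A. Dobra, M. Garofalakis, J. Gehrke and R. Rastogi.
Processing complex aggregate queries over data streams.
\emph{SIGMOD}, 2002.

\bibitem{FP} H. Fichtenberger and P. Peng. Approximately counting
subgraphs in data streams. \emph{PODS}, 2022. arXiv:2203.14225.

\bibitem{GK} P. G\'acs and J. K\"orner. Common information is far less
than mutual information. \emph{Probl. Control Inform. Theory} 2(2), 1973.

\bibitem{IW} P. Indyk and D. Woodruff. Optimal approximations of the
frequency moments of data streams. \emph{STOC}, 2005.

\bibitem{JST} H. Jowhari, M. Sa\u{g}lam and G. Tardos. Tight bounds for
$L_p$ samplers, finding duplicates in streams, and related problems.
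\emph{PODS}, 2011.

\bibitem{KKP} J. Kallaugher, M. Kapralov and E. Price. The sketching
complexity of graph and hypergraph counting. \emph{FOCS}, 2018.

\bibitem{KS} B. Kalyanasundaram and G. Schnitger. The probabilistic
communication complexity of set intersection.
\emph{SIAM J. Discrete Math.} 5(4), 1992.

\bibitem{LNP} S. L\"uderssen, S. Neumann and P. Peng. Near-optimal
four-cycle counting in graph streams. arXiv:2604.00828, 2026.

\bibitem{MVV} A. McGregor, S. Vorotnikova and H. T. Vu. Better algorithms
for counting triangles in data streams. \emph{PODS}, 2016.

\bibitem{Raz} A. A. Razborov. On the distributional complexity of
disjointness. \emph{Theor. Comput. Sci.} 106(2), 1992.

\end{thebibliography}

\end{document}
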